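# Coflow Response Times in Datacenters: Polynomial Inapproximability and Tight Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coflow is a group of parallel transfers that finishes when its last transfer does. Constant-factor approximations are known for the total weighted completion time of coflows. Applications, however, experience the *response time*, which is measured from the coflow's arrival. We show that response times cannot be approximated within small polynomial factors. For $n$ packets and any $\delta>0$, the maximum response time is NP-hard to approximate within $n^{1/2-\delta}$, and an $O(\sqrt n)$-approximation exists. The previous hardness factor was $4/3$. The total weighted response time is NP-hard to approximate within $n^{1/5-\delta}$, and polynomial hardness persists for unit weights. If the switch runs at speed $1+\epsilon$, both objectives admit $O(1/\epsilon)$-approximations, and this is optimal for the maximum. For continuous rates, the total response time is NP-hard to approximate within $2^{\log^{1-\delta}n}$. These results answer questions of Kulkarni and Li and of Jahanjou, Rajaraman and Stalfa.

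## I. Introduction

Data-parallel jobs alternate between computation and communication, and a computation stage waits for all of its input. Chowdhury and Stoica [1] introduced *coflows* to model this dependence. Schedulers such as Varys [2] aim to shorten the time between a coflow's arrival and the delivery of its last packet.

Most of the theory uses a different objective, in which completion times are measured from time zero. For that objective, Shafiee and Ghaderi [3] gave a $5$-approximation with release dates. Such a guarantee allows a one-packet coflow arriving at time $r$ to wait for time proportional to $r$. It therefore says little about a network that has been running for a long time.

In this paper, we ask whether comparable guarantees exist when time is measured from arrival. We show that they do not unless P = NP, and that any fixed increase in speed restores them.

### A. Related Work

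Qiu, Stein and Zhong [4] gave the first constant approximation for total weighted completion time. The ratios $4$ without release dates and $5$ with them are due to [3] and to Ahmadi et al. [5]. They were improved by Rohwedder and Schnaars [6], and then to $2.77$ and $3.17$ by Cherniavskii et al. [7]. The known lower bound is $2-\epsilon$ [8].

Less is known about response time, also called flow time. Concurrent open shop is the special case of diagonal demand matrices. It is logarithmically hard [9] and has a polylogarithmic approximation due to Kulkarni and Li [10], who ask for a nontrivial approximation for coflows.

The closest work is by Jahanjou, Rajaraman and Stalfa [11], who study individual flows on a switch. For unit flows and doubled port capacities, they obtain the optimal maximum response time and an $O(\log n)$-approximation for the average. Without extra capacity, they prove hardness $4/3$ for the maximum and ask whether any reasonable approximation exists. They also ask whether constant response time is always possible when each port receives at most $|I|+1$ packets in every interval $I$. Dinitz and Moseley [12] give online algorithms for individual flows at speed $2+\epsilon$.

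Saturating a machine so that a mistake cannot be repaired is a classical device in flow-time lower bounds [13]. Our algorithm combines the truncation and rescaling of an LP schedule, as in [14], with Beck–Fiala rounding [15] over time blocks, as in [6], [7].

### B. Contribution

- **Maximum response time.** We determine the approximability up to a factor $n^\delta$ at unit speed, and up to a constant at speed $1+\epsilon$. We also answer the $|I|+1$ question negatively, on a $12\times12$ switch.
- **Total response time.** We prove polynomial hardness for packet schedules and almost polynomial hardness for continuous rates. Thus coflow scheduling is much harder than concurrent open shop. At speed $1+\epsilon$, we give a constant approximation.

The main new ingredient is a way to store a Boolean assignment in the backlogs of a saturated switch and to test it repeatedly.

**Table I. Approximability of response time**

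| Objective | Speed | Previous hardness | Hardness here | Algorithm here |
|---|---|---|---|---|
| Maximum | $1$ | $4/3$ [11] | $n^{1/2-\delta}$ | $O(\sqrt n)$ |
| Maximum | $1+\epsilon$ | | $\Omega(1/\epsilon)$ | $O(1/\epsilon)$ |
| Total, weighted | $1$ | logarithmic [9] | $n^{1/5-\delta}$ | $O(\sqrt n)$ for one-packet coflows |
| Total, unit weights | $1$ | logarithmic [9] | $n^{1/9-\delta}$ | |
| Total | $1+\epsilon$ | | $\Omega(\epsilon^{-1/4})$ | $O(1/\epsilon)$ |
| Total, continuous rates | $1$ | logarithmic [9] | $2^{\log^{1-\delta}n}$ | |

## II. System Model and Problem Formulation

**Datacenter network.** The network is a non-blocking switch with $N$ input ports and $N$ output ports. A packet $i\to j$ uses input $i$ and output $j$.

**Coflows.** There are $K$ coflows. Coflow $k$ is a nonempty multiset of packets, with a weight $w_k>0$ and an integer release date $r_k\ge0$. The packets are listed individually, and $n$ is their total number.

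**Scheduling constraints.** At speed $s\ge1$, step $u$ occupies the interval $((u-1)/s,\,u/s]$. It sends a matching of packets released by the start of the step. Speed $1$ is the packet model of [4], [6]. The continuous-rate model of [3] is treated in Section VII.

We use König's theorem: a bipartite multigraph of maximum degree $\Delta$ can be split into $\Delta$ matchings in polynomial time.

**Response time.** If coflow $k$ completes at time $f_k$, its response time is $F_k=f_k-r_k$. We minimize either $\max_kF_k$ or the total $\sum_kw_kF_k$. In all cases, OPT is the optimum at speed $1$.

A packet or coflow is *pending at $t$* if it was released strictly before $t$ and is not complete by $t$. The total response time is the integral over time of the weight of the pending coflows.

## III. Motivations and Challenges

Suppose that packets arrive at an output at rate one. Every step in which this output is idle then adds one packet to its backlog permanently. A lower bound needs a traffic pattern that forces such steps again and again.

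The difficulty is that the scheduler may delay packets for a long time. This lets it evade constraints that depend on a packet's exact time of service. We therefore use constraints on the backlogs, which survive even when the pending packets are replaced by newer ones.

**Example 1 (A backlog stores a choice).** Suppose output $h$ is saturated by traffic from several saturated inputs, and must serve one extra packet. It displaces a packet from some input $\tau$, which is idle for one step. Now $\tau$ and $h$ each have one extra unit of backlog. Later, the scheduler can send the displaced packet and hold a newer one, but $\tau$ keeps its extra unit.

Next, change the traffic so that the inputs are grouped around the outputs differently. Once the old packets are gone, the extra units must balance within each new group, or some port must idle again. Three successive groupings test one choice of inputs against the three coordinates of a three-dimensional matching instance.

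## IV. Linear Programming (LP) Relaxation

Both objectives have an optimal schedule in which every response time is at most $n$. Indeed, one of the first $n$ steps after a packet's release is used by no other packet, so a later packet can be moved there.

For a packet $e$ of coflow $k$, we use variables $x_{e,t}\ge0$ for the steps $r_k<t\le r_k+n$. We also use variables $u_{k,j}$ for $0\le j<n$, and put $\tilde F_k=\sum_ju_{k,j}$. The program minimizes $\sum_kw_k\tilde F_k$ subject to

$$\sum_t x_{e,t}=1\quad\text{for each packet }e,\qquad \sum_{e\text{ uses }p}x_{e,t}\le1\quad\text{for each port }p\text{ and step }t,\tag{1}$$

$$u_{k,j}\ge\sum_{t>r_k+j}x_{e,t}\quad\text{for each packet }e\text{ of coflow }k.\tag{2}$$

Note that $\tilde F_k\ge u_{k,0}\ge1$.

For the maximum objective, let $D$ be the least integer for which (1) is feasible with $x_{e,t}=0$ whenever $t>r_k+D$.

**Lemma 1.** *The LP value is at most the optimal total response time, and $D$ is at most the optimal maximum response time.*

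*Proof.* Let $x$ be the indicator of an optimal schedule as above. Set $u_{k,j}=1$ if $F_k>j$, and $u_{k,j}=0$ otherwise. ∎

## V. Approximation Algorithm and Its Limits

The algorithm takes a block length $B$, a number $\eta\in[0,1)$, a solution $x$ of (1), and integers $D_k$. Every packet of coflow $k$ must have mass at least $1-\eta$ in the steps up to $r_k+D_k$.

**Algorithm 1.**

1. Delete each packet's mass after step $r_k+D_k$, and rescale the remaining mass to one.
2. Let block $b$ consist of the steps $t$ with $(b-1)B<t\le bB$. Use Lemma 7 below to assign each packet to one block in which it has positive mass.
3. Process the nonempty blocks in order. Once time $bB$ is reached and the earlier blocks are finished, send block $b$ using König's theorem.

**Theorem 1.** *Algorithm 1 gives the following guarantees in polynomial time.*

*(a) At speed $1$, the maximum response time is at most $\mathrm{OPT}+6\sqrt n+2$. For one-packet coflows, the total weighted response time is at most $(6\sqrt n+3)\,\mathrm{OPT}$.*

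*(b) At speed $1+\epsilon$, where $0<\epsilon\le1$, the maximum response time is at most $\mathrm{OPT}+20/\epsilon$. For arbitrary coflows, the total weighted response time is at most $(24/\epsilon)\,\mathrm{OPT}$.*

Our main results are the following lower bounds. In them, $c>0$ is an absolute constant, $\delta>0$ is any fixed number, and $\epsilon>0$ is any sufficiently small fixed number.

**Theorem 2.** *Even for one-packet coflows, it is NP-hard to approximate the maximum response time within $n^{1/2-\delta}$ at speed $1$, or within $c/\epsilon$ at speed $1+\epsilon$.*

**Theorem 3.** *It is NP-hard to approximate the total response time*

*(a) within $n^{1/5-\delta}$ at speed $1$, even for weighted one-packet coflows;*

*(b) within $K^{1/5-\delta}$, or within $n^{1/9-\delta}$, at speed $1$ with unit weights;*

*(c) within $c\,\epsilon^{-1/4}$ at speed $1+\epsilon$, in either of these two settings.*

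The same construction gives an unconditional statement.

**Corollary 1.** *On a $12\times12$ switch, there are arbitrarily large instances in which each port receives at most $|I|+1$ packets in every interval $I$ of integer times, and every schedule at speed $1$ has maximum response time $\Omega(\sqrt n)$.*

## VI. Proofs of Main Results

### A. The construction

An instance of three-dimensional matching is a set $T\subseteq[m]^3$. A *matching* is a set of triples, any two of which differ in all three coordinates.

We use Petrank's theorem [16], which gives constants $\Lambda\ge2$ and $\gamma>0$ with the following property. Suppose each value occurs in each coordinate of at most $\Lambda$ triples. Then it is NP-hard to distinguish *yes-instances*, which have a matching of size $m$, from *no-instances*, in which every matching has size at most $(1-\gamma)m$.

Let $V$ consist of the triples and $m$ *hubs* $h_1,\dots,h_m$. We call the elements of $V$ *nodes*. Then $|V|\le(\Lambda+1)m$. Put
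$$\kappa=\frac{\gamma}{4(\Lambda+1)},\qquad\text{so that}\qquad \frac{\gamma m}{4}\ge\kappa|V|.$$

Each node $v$ has an input and an output, both named $v$. It also has an auxiliary input and an auxiliary output, both named $v'$. A packet $v\to v$ is a *loop*, and any other packet is an *arc*. Each packet is its own coflow.

Time is divided into *rounds* of length $\Lambda$, and packets are released at the starts of rounds. There are $R$ identical *epochs*. An epoch has four *phases*, and phase $d$ has $P_d$ rounds. The releases are as follows.

1. In each round of phase $d\le3$, release the arcs $\tau\to h_{\tau_d}$ and $h_{\tau_d}\to\tau$ for every triple $\tau$. These arcs have *class $d$*. Add loops so that both ports of every node receive exactly $\Lambda$ packets.
2. In each round of phase 4, release $\Lambda$ loops at every node.
3. In the first round of phase 1, also release $h'\to h$ for every hub $h$. These arcs have class 0.
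4. In the first round of phase 4, replace one loop at each triple $\tau$ by $\tau'\to\tau$, and one loop at each hub $h$ by $h\to h'$. These arcs have class 4.

**Lemma 2.** *For a yes-instance, some schedule at speed $1$ gives every packet response time at most $2\Lambda$.*

*Proof.* Let $M$ be a matching of size $m$. In each round of phase $d\le3$, hold back the new arcs $\tau\to h_{\tau_d}$ with $\tau\in M$. In phase 4, hold back nothing. In every round, send all other available packets, including those held in the previous round.

Whatever $d$ is, the held arcs use each input in $M$ once and each hub output once. We check that the packets sent in a round have maximum degree at most $\Lambda$.

- In the first round of an epoch, holding these arcs offsets the class-0 arcs at the hub outputs.
- In the other rounds of phases 1–3, the old held arcs replace the new ones at the same ports.
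- In the first round of phase 4, triple inputs and hub outputs receive only $\Lambda-1$ new packets. This leaves room for the held arcs.

Auxiliary ports carry at most one packet per round. König's theorem completes the proof. ∎

### B. Every epoch of a no-instance incurs a loss

Fix any schedule at speed $1+\epsilon$, where $\epsilon\ge0$. Consider an epoch, and let $(t_{d-1},t_d]$ be its phase $d$.

**Definition 1.** An arc is *stale* for this epoch if either of the following holds:

- it is pending at $t_0$ or at $t_4$;
- for some $d\in\{1,2,3\}$, it is pending at $t_d$ and is not a class-$d$ arc of this epoch.

Let $\sigma$ be the number of stale arcs. Let $Y$ be the number of pairs consisting of a node and a step that ends in $(t_0,t_4]$ and leaves that node's output idle.

**Lemma 3.** *For a no-instance, every epoch satisfies $4Y+20\sigma\ge\gamma m$.*

*Proof.* Let $i_v(d)$ and $o_v(d)$ count the steps ending in $(t_0,t_d]$ in which input $v$ and output $v$, respectively, are idle. Both counts are integers and are nondecreasing in $d$. Also, $Y=\sum_vo_v(4)$.

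Let $Q_v(t)$ be the number of packets pending at output $v$ minus the number pending at input $v$. Let $a_v(d)$ be the corresponding difference in releases during $[t_0,t_d)$. Both ports have the same number of steps available, so
$$Q_v(t_d)-Q_v(t_0)=a_v(d)+o_v(d)-i_v(d).\tag{3}$$
By construction, $a_v(d)=\mathbf 1[v\text{ is a hub}]$ for $1\le d\le3$, and $a_v(4)=\mathbf 1[v\in T]$.

For $1\le d\le3$, let $\mathcal C_d$ partition $V$ into the $m$ *stars* $\{h_g\}\cup\{\tau:\tau_d=g\}$. Let $\mathcal C_4$ partition $V$ into singletons.

For $C\in\mathcal C_d$, only pending packets with exactly one end in $C$ contribute to $\sum_{v\in C}Q_v(t)$. At times $t_0$ and $t_d$, all such packets are stale. At each of these two times, a stale arc contributes to at most two sets of $\mathcal C_d$. Summing (3) over $C$ therefore gives
$$\sum_{v\in C}i_v(d)=1+\sum_{v\in C}o_v(d)+e_C\qquad(d\le3,\ C\in\mathcal C_d),\tag{4}$$
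$$i_v(4)=\mathbf 1[v\in T]+o_v(4)+e_v\qquad(v\in V).\tag{5}$$
For each of the four partitions, the absolute values of the errors $e_C$ or $e_v$ sum to at most $4\sigma$.

Let $S=\{\tau\in T:i_\tau(1)\ge1\}$. By (5) and monotonicity, every node satisfies
$$i_v(1)\le\mathbf 1[v\in S]+o_v(4)+|e_v|.$$
Summing (4) with $d=1$ gives $\sum_vi_v(1)\ge m-4\sigma$. Hence $|S|\ge m-Y-8\sigma$.

Now fix $d\le3$. Every $\tau\in S$ has $i_\tau(d)\ge1$, so (4) implies
$$|S\cap C|\le1+\sum_{v\in C}o_v(4)+|e_C|\qquad(C\in\mathcal C_d).$$
Deleting at most $Y+4\sigma$ triples from $S$ thus leaves at most one in each star of $\mathcal C_d$.

Doing this for $d=1,2,3$ leaves a matching of size at least $m-4Y-20\sigma$. In a no-instance, this size is at most $(1-\gamma)m$. ∎

The next two lemmas show that both terms in Lemma 3 are costly.

**Lemma 4.** *A stale arc is pending throughout phase 4 of the current or previous epoch, or it has class less than $d$ and is pending throughout phase $d\le3$ of the current epoch.*

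*Proof.* Phase 4 releases arcs only at its start. So an arc pending at $t_4$ is pending throughout the current phase 4, and an arc pending at $t_0$ is pending throughout the previous one.

Any other stale arc belongs to the current epoch and is pending at some $t_d$ with $d\le3$. It was released before $t_d$ and does not have class $d$. Its class is therefore less than $d$, and it was released by $t_{d-1}$. ∎

**Lemma 5.** *Let $H$ be the end of the last epoch. Let $I(t)$ be the number of idle steps up to time $t$, summed over the outputs of all nodes. For $t\le H$, at least $I(t)-\epsilon|V|t$ packets are pending at these outputs.*

*Proof.* The output of a node receives $\Lambda$ packets at the start of each round. The only exception is that a hub receives one more in the first round of an epoch and one fewer later in that epoch. So each such output has received at least $t$ packets before time $t$. At most $(1+\epsilon)t$ steps have ended by then. ∎

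### C. Proof of Theorem 2 and Corollary 1

*Proof of Theorem 2.* For an integer $L\ge1$, take
$$P_1=P_2=P_3=P_4=L,\qquad R=\lfloor2\Lambda L/\kappa\rfloor+1.$$
Then $n=\Theta(mL^2)$ and $H=4\Lambda LR$. By Lemma 2, a yes-instance has $\mathrm{OPT}\le2\Lambda$.

Let $0\le\epsilon\le\kappa/(8\Lambda L)$. Suppose that a no-instance has a schedule at speed $1+\epsilon$ with maximum response time at most $\Lambda L$.

By Lemma 4, no arc is stale. Lemma 3 then gives $Y\ge\kappa|V|$ in every epoch. By Lemma 5, the number of packets pending at the node outputs at time $H$ is at least
$$\kappa|V|R-4\epsilon\Lambda LR|V|\ \ge\ \kappa|V|R/2\ >\ \Lambda L|V|.$$
All these packets must have been released in the last phase. That phase releases at most $\Lambda L$ packets per output, which is a contradiction.

It is therefore NP-hard to distinguish $\mathrm{OPT}\le2\Lambda$ from the case in which every schedule at speed $1+\epsilon$ has maximum response time greater than $\Lambda L$.

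For speed $1$, take $L=m^q$ with a constant integer $q$ such that $q/(2q+1)>1/2-\delta$. The gap $L/2$ exceeds $n^{1/2-\delta}$ for large $m$. For fixed $\epsilon>0$, take $L=\lfloor\kappa/(8\Lambda\epsilon)\rfloor$. ∎

*Proof of Corollary 1.* Take $m=2$ and
$$T=\{(1,1,1),\ (1,2,2),\ (2,1,2),\ (2,2,1)\}.$$
Any two triples agree in some coordinate. So this is a no-instance with $\Lambda=2$ and $\gamma=1/2$, and it gives $N=2|V|=12$. The preceding proof shows that the maximum response time exceeds $2L=\Omega(\sqrt n)$.

Now split the packets of each round, apart from class 0, into two matchings. Postpone the release of the second matching by one time unit. This lowers the optimum by at most one.

Each port now receives at most one packet at each integer time, except that a hub output may receive two at the start of an epoch. Between consecutive epoch starts, that output receives nothing at some time in the first round of phase 4. The bound $|I|+1$ follows. ∎

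### D. Proof of Theorem 3

We first show how to remove weights.

**Lemma 6.** *Suppose all weights are integers dividing $Z$. There is a unit-weight instance with $Zn$ packets and $\sum_kw_k$ coflows that has the same optimal total response time. This holds at every speed, and also for continuous rates.*

*Proof.* Take $Z$ disjoint copies of the switch and its traffic. Partition the copies of coflow $k$ into $w_k$ groups of size $Z/w_k$, and merge each group into one coflow of weight one.

Running the same schedule on every copy preserves the cost. Conversely, the response time of a merged coflow is at least the average over its members. Thus the cost of any schedule is at least the average weighted cost of its restrictions to the $Z$ copies. ∎

*Proof of Theorem 3.* Take $P_d=L^d$ and $R=2L$, and assign the following weights.

| Packets | class 0 | class 1 | class 2 | classes 3 and 4 | loops |
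|---|---|---|---|---|---|
| Weight | $L^4$ | $L^3$ | $L^2$ | $L$ | $1$ |

Each class, as well as the set of loops, has total weight $O(mL^4)$ per epoch. The total weight and the number of packets are therefore $O(mL^5)$. By Lemma 2, a yes-instance has $\mathrm{OPT}=O(mL^5)$.

Consider a no-instance and a schedule at speed $1+\epsilon$, where $0\le\epsilon\le\kappa/(32\Lambda L^4)$. Let $t^*$ be the end of epoch $L$, and let $\Sigma$ be the sum of $\sigma$ over the first $L$ epochs. Lemma 3 gives
$$4I(t^*)+20\Sigma\ge\gamma mL.$$

*Case 1: $\Sigma\ge\gamma mL/40$.* By Lemma 4, each stale arc is pending throughout some phase $d$ and has weight at least $L^{5-d}$. Its wait during that phase costs at least
$$L^{5-d}\cdot\Lambda L^d=\Lambda L^5.$$
The same arc and phase are charged by at most two epochs. So the total cost is at least $\Lambda L^5\Sigma/2=\Omega(mL^6)$.

*Case 2: $\Sigma<\gamma mL/40$.* Then $I(t^*)\ge\gamma mL/8\ge\kappa|V|L/2$. Since $H\le8\Lambda L^5$, Lemma 5 shows that at least
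$$\kappa|V|L/2-8\epsilon\Lambda|V|L^5\ \ge\ \kappa|V|L/4$$
packets are pending throughout $[t^*,H]$. This interval has length at least $\Lambda L^5$, and all weights are at least one. The cost is again $\Omega(mL^6)$.

The gap is thus $\Omega(L)$, with a constant depending only on $\Lambda$ and $\gamma$. Taking $L$ to be a large constant power of $m$ proves (a).

Lemma 6 with $Z=L^4$ gives a unit-weight instance with $O(mL^5)$ coflows and $O(mL^9)$ packets, which proves (b). Taking $L=\lfloor(\kappa/(32\Lambda\epsilon))^{1/4}\rfloor$ proves (c). ∎

### E. Proof of Theorem 1

The following rounding lemma is standard. Sharper versions appear in [6], [7].

**Lemma 7.** *Suppose packets are assigned fractionally to blocks, with load at most $B'$ at each port in each block. In polynomial time, each packet can be assigned to one block in its support so that every load is at most $B'+4$. This can be done without increasing a given linear cost.*

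*Proof.* Call a variable *floating* if it lies strictly between 0 and 1. Suppose there are $\phi>0$ floating variables. We change only these variables, subject to two kinds of equations.

First, each packet keeps its total mass. A packet with a floating variable has at least two, so this requires at most $\phi/2$ equations.

Second, each port–block pair with at least five floating variables keeps its load. Each variable belongs to two such pairs at most, so this requires at most $2\phi/5$ equations.

There are fewer than $\phi$ equations, so they allow a nonzero direction of motion. Choose its sign so that the cost does not increase, and move until another variable reaches 0 or 1. Repeat until none is floating.

A load changes only after at most four of its variables remain floating. It therefore increases by at most 4. ∎

*Proof of Theorem 1.* After line 1 of Algorithm 1, each port has load at most $1/(1-\eta)$ per step. Each rounded block therefore has maximum degree at most $B/(1-\eta)+4$.

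A packet of coflow $k$ assigned to block $b$ has positive mass at some step $t$ of that block, with $r_k<t\le r_k+D_k$. Hence it is released by time $bB$, and
$$(b+1)B\le r_k+D_k+2B.\tag{6}$$

*(a)* Take $\eta=0$ and $B=\lceil\sqrt n\,\rceil$. Every block needs at most $B+4$ steps. It needs at most $B$ steps unless it contains more than $B$ packets, which happens for at most $\sqrt n$ blocks. By induction, block $b$ finishes by time $(b+1)B+4\sqrt n$.

For the maximum objective, take $D_k=D$ and apply (6) and Lemma 1.

For the total objective with one-packet coflows, use an optimal LP solution and take $D_k=n$. In Lemma 7, let assigning coflow $k$ to block $b$ cost $w_k((b-1)B-r_k)$. By (2), the fractional cost is at most $\sum_kw_k\tilde F_k$. The resulting schedule therefore costs at most
$$\mathrm{OPT}+(2B+4\sqrt n)\sum_kw_k\ \le\ (6\sqrt n+3)\,\mathrm{OPT}.$$

*(b)* Take $\eta=\epsilon/4$ and $B=\lceil9/\epsilon\rceil\le10/\epsilon$. Since $1/(1-\eta)\le1+\epsilon/3$, every block has maximum degree at most
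$$(1+\epsilon/3)B+4\le(1+\epsilon)B-2.$$
The interval $[bB,(b+1)B]$ contains at least $(1+\epsilon)B-2$ complete steps. So block $b$ finishes by time $(b+1)B$, and (6) gives $F_k\le D_k+20/\epsilon$.

For the maximum objective, take $D_k=D$.

For the total objective, use an optimal LP solution and set $u_{k,n}=0$. Let $D_k$ be the least $j$ with $u_{k,j}\le\eta$. By (2), this is a valid input to Algorithm 1. Moreover, $\tilde F_k\ge\eta D_k$ and $\tilde F_k\ge1$, so $F_k\le(24/\epsilon)\tilde F_k$. Lemma 1 completes the proof. ∎

## VII. Extension to Continuous Rates

In the model of [3], each packet is a divisible flow of size one, and the rates at each port sum to at most one. The maximum response time can then be minimized by linear programming. The total remains hard.

**Theorem 4.** *With continuous rates and unit weights, it is NP-hard to approximate the total response time within $2^{\log^{1-\delta}n}$, for every fixed $\delta>0$.*

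*Proof.* Let $\Phi$ be a monotone formula that is an AND of *clauses*. Each clause is an OR of *terms*, and each term is an AND of variables. Let $q$ be the size of $\Phi$. Let $\mu\in[1,q]$ be the least number of true variables in a satisfying assignment. Dinur and Safra [17] proved that approximating $\mu$ within $2^{\log^{1-\delta}q}$ is NP-hard for every fixed $\delta>0$.

*Construction.* We represent terms by labelled paths, as in label path problems [18]. For a clause $j$ with $p_j$ terms, create nodes $s_j$ and $z_j$. For each of its terms, create a directed path from $s_j$ to $z_j$ with new interior nodes. The path has one arc labelled by each variable of the term. Let $V$ be the set of all nodes, each of which has an input and an output.

Rounds now have length $\Lambda=q+1$. There are phases $0,1,\dots,2R$ of $q$ rounds each, where $R=4q(\Lambda+1)|V|$. Each round releases $\Lambda$ loops at every node, with two exceptions.

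- The first round of an odd phase instead releases all labelled arcs and, for each $j$, $p_j-1$ *return arcs* $z_j\to s_j$. It also releases $\Lambda-1$ loops at each interior node, and $\Lambda-p_j+1$ loops at each of $s_j$ and $z_j$. Thus input $s_j$ and output $z_j$ receive $\Lambda+1$ units, and every other port receives $\Lambda$.
- In the first round of a positive even phase, one return arc $z_j\to s_j$ replaces a loop at $s_j$ and a loop at $z_j$. Thus input $s_j$ and output $z_j$ receive $\Lambda-1$ units, and every other port receives $\Lambda$.

Within a round, the loops form one coflow of weight 1, and the arcs with a common label form one coflow of weight 1. The return arcs form one coflow of weight $q$. We show that $\mathrm{OPT}=\Theta(\mu q\Lambda R)$.

*Upper bound.* Fix a satisfying assignment with $\mu$ true variables. For each clause, choose the path of a satisfied term.

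Throughout an odd phase, hold the arcs of the chosen paths. In each of its rounds, also hold one new loop at every interior node outside these paths. In each round of an even phase, hold one new loop at every interior node. Send everything else that is available.

Both ports of an interior node always hold one unit. Input $s_j$ and output $z_j$ hold one unit exactly in the odd phases, which offsets their irregular releases. So each round sends a graph of maximum degree at most $\Lambda$.

In each odd phase, at most $\mu$ label coflows have response time up to $(q+1)\Lambda$. Every other coflow has response time at most $2\Lambda$. The cost is therefore $O(\mu q\Lambda)$ per phase.

*Lower bound.* Fix any schedule. Call an odd phase $(t_0,t_1]$ *expensive* if a return arc is pending at $t_0$ or $t_1$, or if the labels of the arcs pending at $t_1$ satisfy $\Phi$. Arcs are released only at the starts of phases. So for an expensive phase, coflows of total weight at least $\mu$ are pending throughout that phase or the preceding one.

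Suppose an odd phase is not expensive. Then some clause $j$ has, on each of its paths, an arc of which no copy is pending at $t_1$. Let $X$ consist of $s_j$ and the interior nodes that precede these arcs on their paths. No labelled arc enters $X$.

Let $E(t)$ be the volume pending at the inputs of $X$ minus the volume pending at its outputs. Then $E(t_0)\ge0$ and $E(t_1)=0$, while the releases of the phase add 1 to $E$. Hence the inputs of $X$ serve at least one unit more than its outputs do. The outputs therefore leave at least one unit of capacity unused.

Consider the first $R/2$ odd phases. If at least $R/4$ of them are expensive, the cost is at least $\mu q\Lambda R/4$.

Otherwise, the outputs waste at least $R/4$ units of capacity in these phases. As in Lemma 5, every output receives at least $t$ units before each time $t$ up to the end of the last phase. So a volume of at least $R/4$ is pending throughout the last $R$ phases. Each coflow has volume at most $(\Lambda+1)|V|$, so at least $q\ge\mu$ coflows are pending throughout. The cost is then at least $\mu q\Lambda R$.

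Thus an $\alpha$-approximation of OPT estimates $\mu$ within a factor $O(\alpha)$. Lemma 6 with $Z=q$ removes the weights, and the resulting instance has $n=q^{O(1)}$. Applying the hardness of [17] with $\delta/2$ proves the theorem. ∎

## VIII. Concluding Remarks

The constant guarantees known for coflow completion time do not extend to response time, even offline. For the maximum response time, the optimal exponent of $n$ is $1/2$, and the optimal ratio at speed $1+\epsilon$ is $\Theta(1/\epsilon)$. For the total response time, any fixed speedup reduces polynomial hardness to a constant ratio.

Several questions remain open. We have not determined the optimal exponent for total response time. For weighted one-packet coflows, it lies between $1/5$ and $1/2$. Our lower bounds for the total need either weights or coflows with several packets, so the average response time of unweighted single packets at unit speed [11] is still unresolved. Our results also leave open whether total weighted completion time has a $(2+\epsilon)$-approximation in the packet model.
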